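\documentclass[11pt,reqno,tbtags]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Prob}[1]{\mathbf P\{#1\}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\KS}{\mathrm{KS}}
\newcommand{\Fb}{\overline F}

\begin{document}

\title[Large Degrees as an Independent Sample]{Large Degrees in Inhomogeneous Random Graphs as an Independent Sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the total variation distance between the large degrees of a random connection model on an arbitrary latent space and an independent sample. For scale-free continuum percolation this yields a necessary and sufficient condition for the large weights and their degrees to be asymptotically i.i.d. If the degrees have a power-law tail with exponent $\gamma\ge2$, the $k$ largest of $n$ degrees are indistinguishable from those of an i.i.d.\ sample whenever $k=o(n/(\log n)^\gamma)$. For $1<\gamma<2$ the range is $k=o(n^\theta)$ with an explicit exponent $\theta$, which is optimal over all power-law weights and changes form at the golden ratio. In these ranges, every statistical procedure based on the $k$ largest degrees behaves as it does for independent data.
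\end{abstract}

\maketitle

\section{Introduction}

This paper is about the joint law of the large degrees in an inhomogeneous random graph. We determine when they can be replaced, with a vanishing error in total variation, by the large values of an independent and identically distributed (i.i.d.) sample.

A network is called scale-free if its typical degree $D$ has a regularly varying tail, that is, $\Prob{D>t}=t^{-\gamma}\ell(t)$ with $\ell$ slowly varying. To decide whether an observed network has this property, and to estimate $\gamma$, one applies methods of extreme value statistics to its largest degrees. These include estimators, confidence intervals, rules for choosing a threshold and goodness-of-fit tests, see \cite{BC19,CSN09,Voi19}. Almost all of their theory assumes independent observations. Degrees are not independent, and the difference can matter. For linear preferential attachment, the asymptotic variance of the Hill estimator is strictly smaller than for i.i.d.\ data \cite{Wa26a}.

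In inhomogeneous random graphs, vertices carry i.i.d.\ weights, and vertices with large weights have large degrees. The Norros-Reittu model \cite{NR06} and the Chung-Lu model \cite{CL02} are the basic examples. Spatial versions, in which nearby vertices share many neighbours, include scale-free percolation \cite{DHH13,DW19} and geometric inhomogeneous random graphs \cite{BKL19}. For a class containing models of both kinds, Bhattacharjee and Schulte \cite{BS22} proved that the rescaled degrees converge weakly to a Poisson process and that the Hill estimator is consistent. Cirkovic, Wang and Cline \cite{CWC24} obtained asymptotic normality of three estimators in the two non-spatial models, when these use the $k=o(n^{1/(4\gamma+1)}/(\log n)^\gamma)$ largest of the $n$ degrees. They named threshold selection and goodness-of-fit testing as further problems. Recently, Wang \cite{Wa26b} found the limit law of the minimum distance procedure of \cite{CSN09} for the Norros-Reittu model with Pareto weights and for preferential attachment. Each of these results concerns particular statistics. The question behind all of them is whether the large degrees may simply be treated as an i.i.d.\ sample.

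Our first aim is to answer this question by an inequality that holds for random connection models on any latent space. It says that the degrees of a set of vertices are nearly independent Poisson variables if two vertices sampled independently from the set have few common neighbours on average. The main requirement on the model is that a positive fraction of the edges is not determined by the latent positions.

Our second aim is to find the exact range of this approximation in scale-free models. For spatial graphs with any regularly varying weight distribution of finite mean, we give a necessary and sufficient condition for the vertices above a weight $u_n\gg\log n$, described by their weights and degrees, to be asymptotically i.i.d. It follows that the $k$ largest degrees are asymptotically those of an i.i.d.\ sample for $k\le n^{\theta(\gamma)-\eps}$, where
\begin{equation}\label{eq:theta}
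\theta(\gamma)=\begin{cases}(\gamma-1)^2, & 1<\gamma\le\frac{1+\sqrt5}{2},\\[2pt]
\dfrac{2\gamma-3}{\gamma-1}, & \frac{1+\sqrt5}{2}\le\gamma<2,\\[6pt]
1, & \gamma\ge2.\end{cases}
\end{equation}
No larger exponent works for all weight distributions. In the Norros-Reittu model the exponent is $1$ for every $\gamma>1$. Since the approximation is in total variation, it applies to all statistics at once, including discontinuous ones that depend on ties or select their own threshold.

For the Erd\H{o}s-R\'enyi graph, the approximation of degrees by independent variables goes back to \cite{MW97}. For graphs with independent edges and deterministic edge probabilities, Lin and Reinert \cite{LR12} compared the large degrees with a Poisson process in total variation by the Chen-Stein method; see \cite{BHJ92,BSY22} for this method. Bounds of that type sum over dependent pairs of exceedances and are effective when such pairs are rare. We are not aware of an earlier total variation result for a polynomially growing number of large degrees in a spatial scale-free graph.

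The difficulty is that dependent pairs are abundant here. The vertices we consider can span $n^{1-o(1)}$ edges, and many pairs of them share a positive fraction of their neighbours. Independence appears only because the degrees do not reveal which pairs these are. To exploit this, we expose the vertices in decreasing order of expected degree and bound the information that earlier degrees carry about the next one. The effect of the new vertex on earlier degrees is hidden by fair coins extracted from their edges, and what remains is a second moment that can be computed exactly. Combining the chain rule for relative entropy with a second moment calculation is a known strategy for detecting latent geometry \cite{BBN20,BG18}. The extraction of fair coins is borrowed from local limit theory \cite{McD79}. A related independence phenomenon for permutation mixtures is studied in \cite{HNW24}.

Section~\ref{sec:main} contains the models and the results. The general inequality is proved in Section~\ref{sec:proof}, and the results for scale-free graphs are derived in Section~\ref{sec:app}.

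\subsection*{Notation}
We write $\TV$ for the total variation distance between the laws of two random elements, $\KL$ for relative entropy, and $\pi_t$ for the Poisson distribution with mean $t$. The symbols $c,C$ denote positive constants that may change from line to line, and $a\asymp b$ means $ca\le b\le Ca$. An intermediate sequence is a sequence of positive integers with $k_n\to\infty$ and $k_n/n\to0$. An event holds with high probability if its probability tends to one as $n\to\infty$.

\section{Main results}\label{sec:main}

We apply our results to three models. In each of them the vertices carry positive i.i.d.\ weights distributed as $W$. We put $\Fb(w)=\Prob{W>w}$, and $\Delta_n$ denotes the set of observed vertices.

\medskip
\noindent\textbf{I. Scale-free random connection models.} The vertices form a Poisson process of unit intensity in $\R^d$. Given positions and weights, distinct vertices $x,y$ are joined independently with probability
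$$
p_{xy}=\varphi\Big(\frac{|x-y|^d}{W_xW_y}\Big),
$$
where $\varphi:[0,\infty)\to[0,1]$ is non-increasing and integrable with $\int_0^\infty\varphi(1-\varphi)\,dr>0$. We let $\Delta_n$ be the set of vertices in $S_n=[0,n^{1/d}]^d$, and put $I=\int_{\R^d}\varphi(|x|^d)\,dx$ and $\xi=I\,\E W$. The choice $\varphi(r)=1-\exp(-ar^{-\alpha/d})$ with $\alpha>d$ gives scale-free continuum percolation \cite{DW19}, after raising its weights to the power $d/\alpha$. The choice $\varphi(r)=\min\{1,r^{-\alpha}\}$ with $\alpha>1$ gives the connection probabilities of \cite{BKL19}.

\medskip
\noindent\textbf{II. Norros-Reittu model.} Here $\Delta_n=\{1,\dots,n\}$ is the vertex set and $L_n=\sum_{x=1}^nW_x$. Given the weights, the numbers of edges between $x\le y$ are independent and Poisson with means $W_xW_y/L_n$. A loop adds one to the degree. We put $\xi=1$.

\medskip
\noindent\textbf{III. Chung-Lu model.} This is model \textbf{II} with the Poisson variables replaced by Bernoulli variables with means $\min\{1,W_xW_y/L_n\}$.

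\medskip
Our general inequality is formulated for the following setting, which contains model \textbf{I}. Let $\eta$ be a Poisson process on a standard Borel space $\X$ with a diffuse $\sigma$-finite intensity measure $\mu$. Let $p:\X^2\to[0,1]$ be symmetric and measurable. Given $\eta$, distinct points $x,y$ are joined independently with probability $p(x,y)$. We denote the degree of $x$ by $D_x$ and its expected degree by
$$
\lambda(x)=\int_\X p(x,z)\,\mu(dz).
$$
Fix a measurable set $B\subseteq\X$ with $0<\mu(B)<\infty$, and assume the following for some $u>0$ and $s\in(0,1]$.
\begin{enumerate}
\item[(A1)] For all $x\in B$, $u\le\lambda(x)<\infty$.
\item[(A2)] For all $x\in B$, $\displaystyle\int_{\X\setminus B}p(x,z)(1-p(x,z))\,\mu(dz)\ge s\lambda(x)$.
\end{enumerate}
Given $\eta$, let $D_x^*\sim\pi_{\lambda(x)}$, $x\in\eta\cap B$, be independent. We compare
$$
\Xi=\sum_{x\in\eta\cap B}\delta_{(\lambda(x),D_x)}\qquad\text{with the Poisson process}\qquad
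\Xi^*=\sum_{x\in\eta\cap B}\delta_{(\lambda(x),D^*_x)}.
$$
Let $\nu$ be the image of $\mu|_B$ under $\lambda$, and disintegrate $\mu|_B=\int\mu_t\,\nu(dt)$, where $\mu_t$ is a probability measure on $B\cap\{\lambda=t\}$. Put $\bar p_t(z)=\int p(x,z)\,\mu_t(dx)$. For a measurable set $K\subseteq\X\setminus B$ define
$$
\Psi(K)=\int\frac1t\bigg[\int_{\X\setminus K}\bar p_t^{\,2}\,d\mu+\Big(\int_K\bar p_t\,d\mu\Big)^2\bigg]\nu(dt).
$$
For $K=\emptyset$, the bracket is the expected number of common neighbours of two independent vertices with law $\mu_t$. The set $K$ allows us to discard vertices that are influential but unlikely to be present.

\begin{theorem}\label{thm:gen}
Assume (A1) and (A2). There are constants $c,C>0$, depending only on $s$, such that for every measurable $K\subseteq\X\setminus B$,
$$
\TV(\Xi,\Xi^*)\le\mu(K)+C\sqrt{\Psi(K)+\mu(B)e^{-cu}}.
$$
\end{theorem}

For example, suppose that $\mu(\X)=n$ and $\bar p_t(z)\le At\lambda(z)/n$ for a constant $A$. Then
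$$
\Psi(\emptyset)\le A^2\Big(\frac1n\int_\X\lambda^2\,d\mu\Big)\Big(\frac1n\int_B\lambda\,d\mu\Big).
$$
So in any sequence of such models with fixed $A$ and $s$ and bounded second moments, all vertices with expected degree above a large multiple of $\log n$ have asymptotically independent degrees, whatever the latent geometry.

We return to the models \textbf{I}--\textbf{III} and make the following assumption.
\begin{enumerate}
\item[(A3)] The function $\Fb$ is regularly varying with index $-\gamma<-1$.
\end{enumerate}
Let $(W,D)$ be a pair in which $D\sim\pi_{\xi W}$ given $W$, so that $D$ is the typical degree (in the limit, for model \textbf{III}). Let $(W_i^*,D_i^*)_{i\le n}$ be independent copies of this pair, and set
$$
\Xi_n(u)=\sum_{x\in\Delta_n,\,W_x>u}\delta_{(W_x,D_x)},\qquad
\Xi_n^*(u)=\sum_{i\le n,\,W_i^*>u}\delta_{(W_i^*,D_i^*)}.
$$
With $q(t)=\inf\{w:\Fb(w)\le1/t\}$ and $V(t)=\E[W^2\one\{W\le t\}]$, define
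$$
\psi_n(u)=u\Fb(u)\,V\big(\min\{q(n),n/u\}\big).
$$

\begin{theorem}\label{thm:sharp}
Assume (A3), and let $u_n/\log n\to\infty$ and $n\Fb(u_n)\to\infty$. Put $\rho_n=\TV(\Xi_n(u_n),\Xi^*_n(u_n))$.
\begin{enumerate}[(a)]
\item In model \textbf{I}, $\rho_n\to0$ if and only if $\psi_n(u_n)\to0$. Moreover, $\rho_n\le C\psi_n(u_n)^{1/3}$ for large $n$, and $\rho_n\to1$ if $\psi_n(u_n)\to\infty$.
\item In model \textbf{II}, and in model \textbf{III} if $\gamma>2$, one always has $\rho_n\to0$.
\end{enumerate}
\end{theorem}

If $\gamma>2$, then $V$ is bounded and $\psi_n(u_n)\to0$ automatically. If $\Fb(w)\sim c_0w^{-2}$, the same holds since $\psi_n(u)\le Cu^{-1}\log n$. If $\Fb(w)\sim c_0w^{-\gamma}$ with $\gamma\in(1,2)$, then
\begin{equation}\label{eq:psi}
\psi_n(u_n)\asymp\min\big\{n^{(2-\gamma)/\gamma}u_n^{1-\gamma},\ n^{2-\gamma}u_n^{-1}\big\}.
\end{equation}
This tends to zero exactly when the expected number $n\Fb(u_n)$ of vertices is $o(n^{\theta(\gamma)})$, with $\theta$ as in \eqref{eq:theta}. The first term in \eqref{eq:psi} comes from the few heaviest vertices. The second comes from the vertices of weight about $n/u_n$, each of which is adjacent to a positive fraction of those under consideration. The two terms give the same threshold when $\gamma(\gamma-1)=1$.

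In practice only the degrees are observed. Let $D_{(1)}\ge D_{(2)}\ge\cdots$ be the ordered degrees of the vertices in $\Delta_n$, padded with zeros, and let $D^*_{(1)}\ge D^*_{(2)}\ge\cdots$ be the order statistics of $(D_i^*)_{i\le n}$. Put
$$
d_n(k)=\TV\big((D_{(1)},\dots,D_{(k)}),(D^*_{(1)},\dots,D^*_{(k)})\big).
$$

\begin{theorem}\label{thm:top}
Assume (A3), with $\gamma>2$ for model \textbf{III}, and let $(k_n)$ be an intermediate sequence.
\begin{enumerate}[(a)]
\item Suppose that $q(n/k_n)/\log n\to\infty$, and for model \textbf{I} also that $\psi_n(q(n/k_n))\to0$. Then $d_n(k_n)\to0$.
\item Consider model \textbf{I} with $\Fb(w)\sim c_0w^{-\gamma}$ and $\gamma\in(1,2)$, and suppose that $W$ takes values in $\{j^3:j\in\N\}$. Then $d_n(k_n)\to0$ if and only if $k_n=o(n^{\theta(\gamma)})$, and $d_n(k_n)\to1$ if $k_n/n^{\theta(\gamma)}\to\infty$.
\end{enumerate}
\end{theorem}

Under (A3), part (a) applies to model \textbf{I} whenever $k_n\le n^{\theta(\gamma)-\eps}$ for some $\eps>0$. If $\Fb(w)\sim c_0w^{-\gamma}$, it applies to
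$$
k_n=o\big(n^{\theta(\gamma)}\big)\quad\text{in model \textbf{I} with $\gamma<2$},\qquad
k_n=o\big(n/(\log n)^\gamma\big)\quad\text{in all other cases}.
$$
An example for part (b) is a Pareto variable rounded up to the next cube.

The laws of any function of the $k_n$ largest degrees and of auxiliary randomness, in the graph and in the sample, differ by at most $d_n(k_n)$. Hence limit laws of estimators, coverage probabilities, and levels and powers of tests all carry over from i.i.d.\ data. So do lower bounds for such procedures. In particular, no test based on these degrees can distinguish model \textbf{I} from the Norros-Reittu model with weights $\xi W$.

The theorem can also be used for procedures that inspect all degrees. We illustrate this with the minimum distance procedure of \cite{CSN09}, in the form studied in \cite{BCHZ20,DJRW20,Wa26b}. Let
$$
H_k=\frac1k\sum_{i=1}^k\log\frac{D_{(i)}}{D_{(k+1)}},\qquad
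\KS_k=\sup_{y\ge1}\bigg|\frac1k\sum_{i=1}^k\one\{D_{(i)}>yD_{(k+1)}\}-y^{-1/H_k}\bigg|.
$$
Let $\hat k$ be the smallest minimiser of $\KS_k$ among all $k$ with $D_{(1)}>D_{(k+1)}>0$. The output of the procedure is $(\hat k,H_{\hat k},\KS_{\hat k})$, or a fixed symbol if there is no such $k$.

\begin{theorem}\label{thm:csn}
Let $\Fb(w)=c_0w^{-\gamma}(1+O(w^{-\beta}))$ with $\gamma>1$ and $\beta\in(0,1]$. Assume $1-\gamma\beta/(\gamma+2\beta)<\theta(\gamma)$ for model \textbf{I}, and $\gamma>2$ for model \textbf{III}. Then the total variation distance between the outputs of the procedure for the graph and for the sample $(D_i^*)_{i\le n}$ tends to zero.
\end{theorem}

The condition for model \textbf{I} holds for all $\gamma\ge2$. For Pareto weights it holds for $\gamma>(1+\sqrt{33})/4\approx1.69$.

Our results leave three things open. They do not cover degrees of order $\log n$ or smaller. They do not cover the lattice models of \cite{BS22}. Finally, for $\gamma<2$ and a smooth weight distribution, the degrees alone may stay close to a sample beyond the threshold at which the pairs of weights and degrees cease to do so.

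\section{Proof of Theorem~\ref{thm:gen}}\label{sec:proof}

In this section all constants depend only on $s$. We put $\eps(t)=e^{-st/48}$ and $m(t)=\lfloor st\rfloor$, and $t_0$ is a sufficiently large constant.

\subsection{Two auxiliary estimates}
The first lemma provides a noise variable whose law is almost unchanged by a unit shift.

\begin{lemma}\label{lem:shift}
Let $t\ge t_0$ and $Z=J+\zeta$, where $J\sim\mathrm{Binomial}(m(t),1/2)$ and $\zeta\sim\pi_{\eps(t)}$ are independent. Put $g_t(j)=\Prob{Z=j-1}/\Prob{Z=j}$ for $j\in\N_0$. Then $\E g_t(Z)=1$ and $\E g_t(Z)^2\le1+C_1/t$ for a constant $C_1$.
\end{lemma}

\begin{proof}
Write $m=m(t)$ and $\eps=\eps(t)$, and let
$$
G=\frac{J}{m-J+1}+\one\{J=m\}\frac{\zeta}{\eps}.
$$
For bounded $f$, distinguishing the cases $J<m$ and $J=m$ gives $\E f(Z+1)=\E[f(Z)G]$. Thus $g_t(Z)=\E[G\,|\,Z]$ has mean one, and its variance is at most
$$
\E(G-1)^2\le2\,\E\Big(\frac{2J-m-1}{m-J+1}\Big)^2+2^{1-m}\Big(1+\frac1\eps\Big).
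$$
The fraction is bounded in absolute value by $4|2J-m-1|/m$ if $J\le3m/4$, and by $m$ otherwise. Since $\E(2J-m-1)^2=m+1$ and $\Prob{J>3m/4}\le e^{-m/8}$, the right-hand side is at most $C_1/t$.
\end{proof}

The second lemma concerns the degrees of two vertices with $N_0$ common neighbours.

\begin{lemma}\label{lem:trace}
Let $t\ge t_0$, $0\le a\le(1-s)t$ and $r,r'\in[0,1]$. Let $N_0,N_1,N_2$ be independent Poisson variables with means $a$, $t-a-r$ and $t-a-r'$. Then
$$
\sum_{j=0}^\infty\frac{\E\big[(1+C_1/t)^{N_0}\one\{N_0+N_1=N_0+N_2=j\}\big]}{\pi_t(j)}\le1+C\,\frac{a+rr'}{t}.
$$
\end{lemma}

\begin{proof}
Put $b=t-a-r$, $b'=t-a-r'$, $\tau=C_1a/t\le C_1$ and $h=t-a-\tau\ge st/2$. Summing over $N_0=i$ and $N_1=N_2=l$, the left-hand side equals
\begin{align*}
&e^{t-a-b-b'}\sum_{l=0}^\infty\frac{(bb'/t)^l}{l!}\sum_{i=0}^\infty\binom{i+l}{i}\Big(\frac{a+\tau}{t}\Big)^i\\
&\qquad=\frac th\exp\Big(t-a-b-b'+\frac{bb'}{h}\Big)
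=\frac th\exp\Big(\tau+\frac{(r-\tau)(r'-\tau)}{h}\Big).
\end{align*}
Its logarithm is at most $(a+\tau)/h+\tau+(rr'+\tau^2)/h\le C(a+rr')/t$. As $(a+rr')/t\le2$, the claim follows.
\end{proof}

\subsection{Smoothing the degrees}\label{sec:smooth}
Both $\Xi$ and $\Xi^*$ vanish if $\eta\cap B=\emptyset$, so their distance is at most $\min\{1,\mu(B)\}\le\sqrt{\mu(B)}$. We may therefore assume that $u\ge t_0$, $\mu(B)\eps(u)\le1$ and $\mu(K)\le1$, since the theorem is trivial otherwise. Deleting the points in $K$ changes $\Xi$ with probability at most $\mu(K)$ and does not affect $\Xi^*$. From now on, $\eta$ is the process with these points deleted. The function $\lambda$ keeps its original meaning.

We sample each pair $\{x,z\}$ with $x\in\eta\cap B$ and $z\in\eta\setminus B$ in two steps. Writing $p=p(x,z)$, we first declare it present, absent or \emph{undecided} with probabilities $p^2$, $(1-p)^2$ and $2p(1-p)$. An undecided pair then becomes an edge according to a fair coin. Let $M_x$ be the number of undecided pairs at $x$, and call $x$ \emph{good} if $M_x\ge m(\lambda(x))$. For a vertex added at $x\in B$ with $\lambda(x)=t$, the variable $M_x$ is Poisson. By (A2), its mean is at least $2st-\mu(K)/2\ge3st/2$. Chernoff's bound gives
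\begin{equation}\label{eq:bad}
\Prob{x\text{ is not good}}\le e^{-st/12}=\eps(t)^4.
\end{equation}

Each coin affects only one degree in $B$. For good $x$ we can therefore write $D_x=R_x+J_x$, where $J_x$ is the sum of $m(\lambda(x))$ of the coins at $x$ and $R_x$ counts all its other edges. Take independent $\zeta_x\sim\pi_{\eps(\lambda(x))}$, put $Z_x=J_x+\zeta_x$, and define
$$
Y_x=\begin{cases}D_x+\zeta_x=R_x+Z_x&\text{if $x$ is good},\\ \partial&\text{otherwise},\end{cases}
$$
where $\partial$ is an extra symbol. Given $\eta$, the first step of the sampling, the edges within $B$ and all remaining coins, the variables $Z_x$ of the good vertices are independent and distributed as in Lemma~\ref{lem:shift} with $t=\lambda(x)$.

Let $\widehat Q_t=(1-\eps(t))\pi_t+\eps(t)\delta_\partial$. Let $Q_t$ be the law obtained from $\widehat Q_t$ by adding an independent variable with law $\pi_{\eps(t)}$, where $\partial$ is left unchanged. Then $\TV(Q_t,\pi_t)\le2\eps(t)$.

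\subsection{The entropy bound}
Give the points of $\eta\cap B$ independent uniform marks $U_x$, and write $y\prec x$ if $(\lambda(y),U_y)$ is lexicographically larger than $(\lambda(x),U_x)$. List these points as $x_1\prec\dots\prec x_N$. Let $\mathcal L$ be the $\sigma$-field generated by the sequence $(\lambda(x_i),U_{x_i})_{i\le N}$, and put
$$
\mathcal R=\E\,\KL\Big(\mathrm{law}\big((Y_{x_i})_{i\le N}\,|\,\mathcal L\big)\,\Big\|\,\bigotimes_{i\le N}Q_{\lambda(x_i)}\Big).
$$

\begin{lemma}\label{lem:ent}
One has $\mathcal R\le C(\Psi(K)+\mu(B)\eps(u))$.
\end{lemma}

\begin{proof}
By the chain rule,
\begin{equation}\label{eq:chain}
\mathcal R=\E\sum_{i=1}^N\KL\big(\mathrm{law}(Y_{x_i}\,|\,\mathcal L,Y_{x_1},\dots,Y_{x_{i-1}})\,\big\|\,Q_{\lambda(x_i)}\big).
\end{equation}
For $x\in\eta\cap B$, let $\omega_x$ consist of the points of $\eta\setminus\{x\}$ with their marks, the numbers $M_y$ for the other points $y\in\eta\cap B$, and, for good $y$, the numbers $R_y^x=R_y-\one\{y\text{ is adjacent to }x\}$. The index of $x$ and all the information in $\mathcal L$ are determined by $(\lambda(x),U_x,\omega_x)$.

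By the Mecke equation \cite[Theorem 4.1]{LP18}, the expectation of a sum over $x\in\eta\cap B$ is an integral with respect to $\nu(dt)$ of an expectation in the following experiment. We sample a uniform mark $U$ and, independently, the data $\omega$ of the graph without an added point. We then add a vertex $X\sim\mu_t$ with mark $U$ and sample its pairs. The variables $Z_y$ of the old good vertices are independent of all this.

Fix $(t,U,\omega)$; this determines the set of vertices $y\prec X$. Put $\widehat D=D_X$ if $X$ is good, and $\widehat D=\partial$ otherwise. Let $P$ be the conditional law of $(\widehat D,(Y_y)_{y\prec X})$. Let $P_0$ be the conditional law of $(Y_y)_{y\prec X}$ when the edges at $X$ are deleted. We claim that
\begin{equation}\label{eq:red}
\mathcal R\le\int\E\,\KL(P\,\|\,\widehat Q_t\otimes P_0)\,\nu(dt).
\end{equation}
Indeed, by convexity, conditioning also on $\omega_{x_i}$ in the $i$-th term of \eqref{eq:chain} can only increase its expectation. By the chain rule, the average of this term over the earlier values $Y_y$ is then at most the relative entropy of the joint conditional law of $(Y_X,(Y_y)_{y\prec X})$ with respect to $Q_t\otimes P_0$. These two laws are the images of $P$ and $\widehat Q_t\otimes P_0$ under the same Markov kernel, which adds $\zeta_X$ to the first coordinate. So \eqref{eq:red} follows from the data processing inequality.

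Given also $X$ and its pairs, the law of $(Y_y)_{y\prec X}$ has the density
$$
\Lambda=\prod_y g_{\lambda(y)}(Y_y-R_y^X)
$$
with respect to $P_0$, where the product runs over the good neighbours $y\prec X$ of $X$. Let $X'$ be a conditionally independent copy of $X$, with its own pairs to the points of $\eta$, and define $\widehat D'$ and $\Lambda'$ accordingly. Let $N_0$ be the number of common neighbours of $X$ and $X'$ in $\eta$. Under $P_0$ the variables $Y_y$ are independent, and $\lambda(y)\ge t$ for $y\prec X$. Hence Lemma~\ref{lem:shift} gives
$$
\int\Lambda\Lambda'\,dP_0\le(1+C_1/t)^{N_0}.
$$
The density of $P$ with respect to $\widehat Q_t\otimes P_0$, at first coordinate $j$, is the average of $\one\{\widehat D=j\}\Lambda/\widehat Q_t(j)$ over $X$ and its pairs. Relative entropy is at most the second moment of the density minus one. Writing the square as an average over $X$ and $X'$, and then averaging over $U$ and $\omega$, we obtain
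\begin{equation}\label{eq:two}
1+\E\,\KL(P\,\|\,\widehat Q_t\otimes P_0)\le\sum_{j\in\N_0\cup\{\partial\}}\frac{\E\big[(1+C_1/t)^{N_0}\one\{\widehat D=\widehat D'=j\}\big]}{\widehat Q_t(j)}.
\end{equation}

Now condition on $X$ and $X'$ only. By the marking theorem, $N_0$ and the numbers $N_1,N_2$ of neighbours of $X$ alone and of $X'$ alone are independent and Poisson. Their means are $a$, $t-a-r$ and $t-a-r'$, where
$$
a=\int_{\X\setminus K}p(X,z)p(X',z)\,\mu(dz),\qquad r=\int_Kp(X,z)\,\mu(dz)\le1,
$$
and $r'$ is defined like $r$ with $X'$. By (A2), $\int p(x,z)^2\mu(dz)\le(1-s)\lambda(x)$ for $x\in B$, so the Cauchy-Schwarz inequality gives $a\le(1-s)t$. By Lemma~\ref{lem:trace}, the terms with $j\in\N_0$ in \eqref{eq:two} sum to at most
$$
\frac{1}{1-\eps(t)}\Big(1+C\,\frac{\E[a+rr']}{t}\Big)\le1+C\,\frac{\E[a+rr']}{t}+C\eps(t).
$$
By the Cauchy-Schwarz inequality and \eqref{eq:bad}, the term with $j=\partial$ is at most
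$$
\frac{\eps(t)^2}{\eps(t)}\Big(\E\exp\big(a((1+C_1/t)^2-1)\big)\Big)^{1/2}\le C\eps(t).
$$
Since $X$ and $X'$ are independent, $\E a=\int_{\X\setminus K}\bar p_t^{\,2}\,d\mu$ and $\E[rr']=(\int_K\bar p_t\,d\mu)^2$. Inserting these bounds in \eqref{eq:red} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
By \eqref{eq:bad} and the Mecke equation, $Y_x=D_x$ for all $x\in\eta\cap B$, except with probability at most $2\mu(B)\eps(u)$. Replacing the laws $Q_{\lambda(x)}$ by $\pi_{\lambda(x)}$ costs at most the same amount in total variation. Pinsker's inequality therefore gives
$$
\TV(\Xi,\Xi^*)\le\mu(K)+4\mu(B)\eps(u)+\sqrt{\mathcal R/2}.
$$
Lemma~\ref{lem:ent} and $\mu(B)\eps(u)\le1$ complete the proof.
\end{proof}

\section{Applications}\label{sec:app}

Constants may now depend on the model. Under (A3), $V$ is regularly varying with index $\max\{2-\gamma,0\}<1$. Karamata's theorem and Potter's bounds \cite[Sections 1.5 and 1.6]{BGT87} give, for large $t$ and all $a\ge1$,
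\begin{equation}\label{eq:rv}
\begin{gathered}
\E[W\one\{W>t\}]\asymp\E[W\one\{t<W\le2t\}]\asymp t\Fb(t),\qquad t^2\Fb(t)\le CV(t),\\
V(at)\le CaV(t),\qquad\Fb(at)\le Ca^{-1}\Fb(t).
\end{gathered}
\end{equation}
Moreover, $t\Fb(q(t))\le1$ and $t\Fb(q(t))\to1$. We use these facts without further comment.

In Sections~\ref{sec:up}--\ref{sec:nr} we work under the assumptions of Theorem~\ref{thm:sharp}, take $n$ large, and write $u=u_n$ and $\psi=\psi_n(u_n)$. Note that $u<q(n)$ and $n/u\to\infty$.

\subsection{Checking the assumptions for model I}\label{sec:up}
Model \textbf{I} is the general model on $\X=\R^d\times(0,\infty)$, where $\mu$ is the product of Lebesgue measure and the law of $W$. A change of variables gives $\lambda(x,w)=\xi w$. Let $B=S_n\times(u,b]$ with $b\in(u,\infty]$, where $b=\infty$ means that there is no upper limit. Then (A1) holds with $\xi u$ in place of $u$. Put $I'=\int_{\R^d}\varphi(|x|^d)(1-\varphi(|x|^d))\,dx>0$. The points of weight at most $u$ contribute $I'w\,\E[W\one\{W\le u\}]$ to the integral in (A2), so (A2) holds with $s=I'/(2I)$.

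The measure $\mu_{\xi w}$ is uniform on $S_n\times\{w\}$. Writing $\bar p=\bar p_{\xi w}$, we have
\begin{equation}\label{eq:pbar}
\bar p(y,v)\le\min\{1,Iwv/n\},\qquad\int_{\R^d}\bar p(y,v)\,dy=Iwv.
\end{equation}
For $b=\infty$, the process $\Xi_n^*(u)$ differs from $\Xi^*$, apart from the factor $\xi$ in the first coordinate, only in having a binomial instead of a Poisson number of points. The distance between them is thus at most $\Fb(u)=o(1)$, see \cite[Chapter 1]{BHJ92}. So we may compare $\Xi$ with $\Xi^*$.

We denote by $S_n'$ the ball of radius $2\sqrt d\,n^{1/d}$ around the origin, and put $C_0=(2\sqrt d)^d$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:sharp}(a)]
Suppose first that $n/u\le q(n)$. Take $b=\infty$ and $K=\emptyset$. For $w>u$, \eqref{eq:pbar} gives
$$
\int\bar p^{\,2}\,d\mu\le C\,\frac{w^2}{u}\,\E\Big[W\min\Big\{1,\frac{uW}{n}\Big\}\Big]\le C\,\frac{w^2}{n}V(n/u).
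$$
Hence $\Psi(\emptyset)\le C\,\E[W\one\{W>u\}]V(n/u)\le C\psi$.

Suppose next that $n/u>q(n)$. For $\kappa\ge1$ take $b=\kappa q(n)$ and
$$
K=\big\{(y,v):v>b\max\{1,|y|^d/(C_0n)\}\big\}.
$$
This set contains $S_n\times(b,\infty)$, and
$$
\mu(K)=Cnb^{-1}\E[W\one\{W>b\}]\le Cn\Fb(b)\le C/\kappa.
$$
Let $(y,v)\notin K$. If $y\in S_n'$, then $v\le b$. If $y\notin S_n'$, then $|x-y|\ge|y|/2$ for all $x\in S_n$. Since $\varphi$ is monotone and integrable, $\varphi(r)\le C/r$, and so $\bar p(y,v)\le Cwv/|y|^d\le Cwb/n$. Together with \eqref{eq:pbar}, this shows that $\bar p(y,v)\le Cw\min\{v,b\}/n$ outside $K$. Therefore
$$
\int_{\X\setminus K}\bar p^{\,2}\,d\mu\le C\frac{w^2}{n}\E[W\min\{W,b\}]\le C\frac{w^2}{n}V(b).
$$
Also,
$$
\Big(\int_K\bar p\,d\mu\Big)^2\le C\big(wb\Fb(b)\big)^2\le Cw^2V(b)\Fb(b)\le C\frac{w^2}{n}V(b).
$$
As $V(b)\le C\kappa V(q(n))$, we obtain $\Psi(K)\le C\kappa\psi$. The points in $S_n\times(b,\infty)$ change each of the two processes with probability at most $\mu(K)$.

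In both cases, Theorem~\ref{thm:gen} yields
$$
\rho_n\le\Fb(u)+C/\kappa+C\sqrt{\kappa\psi+ne^{-cu}}.
$$
Here $\Fb(u)\le\psi$ and $ne^{-cu}\le1/n\le\psi$. If $\psi\le1$, the choice $\kappa=\psi^{-1/3}$ gives $\rho_n\le C\psi^{1/3}$. For $\psi>1$ this bound is trivial.
\end{proof}

\subsection{Necessity of the condition}\label{sec:low}
Let $B=S_n\times(u,2u]$ and $\sigma^2=\int_B\lambda\,d\mu$. Then $\mu(B)\to\infty$ and $\sigma^2\asymp u\mu(B)\asymp nu\Fb(u)=o(n)$. With $m_n=\min\{q(n),n/u\}$ we have $\psi\asymp\sigma^2V(m_n)/n$. We distinguish the graph from the sample by the statistic
$$
T=\frac1\sigma\sum_{x\in\eta\cap B}(D_x-\lambda(x)).
$$
For the corresponding statistic $T^*$ of $\Xi^*$, a Taylor expansion gives
$$
\log\E e^{i\tau T^*}=-\tau^2/2+O\big(\mu(B)u^{3/2}\sigma^{-3}\big)\to-\tau^2/2.
$$
So $T^*$ is asymptotically standard normal.

\begin{lemma}\label{lem:cf}
Suppose that $\chi=\liminf\min\{\psi,\sqrt\psi\}\in(0,\infty]$ along a subsequence. Along this subsequence, for all $\tau>0$ and $\delta\in(0,1)$,
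$$
\limsup_{n\to\infty}|\E e^{i\tau T}|\le e^{-\tau^2/2}\Big(1-(1-C\tau\delta)\big(1-e^{-c\tau^2\delta\chi}\big)\Big),
$$
where $c$ and $C$ do not depend on $\tau$ and $\delta$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be generated by $\eta\cap B$ and the edges within it. For $z=(y,v)\notin B$, let $N_z$ be the number of neighbours in $\eta\cap B$ of a vertex added at $z$. Given $\mathcal H$, the variable $\sigma T$ is a constant plus the compound Poisson variable $\sum_{z\in\eta\setminus B}N_z$. Hence
$$
|\E[e^{i\tau T}\,|\,\mathcal H]|=e^{-\Gamma},\qquad\Gamma=\int_{\X\setminus B}\E[1-\cos(\tau N_z/\sigma)\,|\,\mathcal H]\,\mu(dz).
$$
Unconditionally, $N_z$ is Poisson. Its mean is at most $C\sigma^2v/n$, and the integral of the mean over $y$ is $\sigma^2v/\E W$. So
\begin{equation}\label{eq:N2}
\int_{\R^d}\E N_{(y,v)}^2\,dy\le C\sigma^2v(1+\sigma^2v/n).
\end{equation}
The sum $\Sigma=\sum_{x\in\eta\cap B}\lambda(x)$ has mean $\sigma^2$ and variance at most $Cu\sigma^2=o(\sigma^4)$. Thus $\Sigma/\sigma^2\to1$ in probability. We bound two disjoint parts of $\Gamma$ from below, using
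$$
1-\cos x\ge\frac{x^2}{2}\max\{1-x,0\},\qquad x\ge0.
$$

Fix $M>0$, and let $\Gamma_1$ be the part with $v\le M$. Since $N_z^2\ge N_z$,
$$
1-\cos(\tau N_z/\sigma)\ge\frac{\tau^2}{2\sigma^2}\Big(N_z-\frac{\tau N_z^2}{\sigma}\Big).
$$
The integral of $\E[N_z|\mathcal H]$ over $\{v\le M\}$ equals $\Sigma\,\E[W\one\{W\le M\}]/\E W$. By \eqref{eq:N2}, the integral of $\E N_z^2$ is $O(\sigma^2)$. Therefore
\begin{equation}\label{eq:G1}
\Gamma_1\ge\frac{\tau^2}{2}\,\frac{\E[W\one\{W\le M\}]}{\E W}-o_{\mathbf P}(1).
\end{equation}

Put $r_n=\min\{m_n,n/\sigma\}\to\infty$ and $A=(M,\delta r_n]\setminus(u,2u]$, and let $V_A=\E[W^2\one\{W\in A\}]$. Let $\Gamma_2$ be the part of $\Gamma$ with $z\in S_n'\times A$. For $(x,w)\in B$ and $v\in A$ we have $wv\le2n$, and $S_n'$ contains the ball of radius $n^{1/d}$ around $x$. As $\varphi$ is positive near zero, $\int_{S_n'}\varphi(|x-y|^d/(wv))\,dy\ge cwv$. Hence, on the event $\{\Sigma\ge\sigma^2/2\}$,
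$$
\int_{S_n'}\E[N_{(y,v)}\,|\,\mathcal H]\,dy\ge c_1\sigma^2v,\qquad v\in A,
$$
for a constant $c_1>0$. Let $h=c_1\sigma^2v/|S_n'|$, where $|S_n'|\asymp n$ is the volume of $S_n'$. From $N_z^2\ge2hN_z-h^2$ we get
$$
1-\cos(\tau N_z/\sigma)\ge\frac{\tau^2}{2\sigma^2}\Big(2hN_z-h^2-\frac{2\tau hN_z^2}{\sigma}\Big).
$$
On $\{\Sigma\ge\sigma^2/2\}$, the conditional expectations of the first two terms in the bracket integrate over $S_n'\times A$ to at least $c\sigma^4V_A/n$. By \eqref{eq:N2} and $v\le\delta n/\sigma$, the integral of the last term has expectation at most $C\tau(\sigma^{-1}+\delta)\sigma^4V_A/n$. Markov's inequality gives
\begin{equation}\label{eq:G2}
\Prob{\Gamma_2\ge c\tau^2\sigma^2V_A/n}\ge1-C\tau\delta-o(1).
\end{equation}

It remains to bound $V_A$. Since $\chi>0$ and $\sigma^2=o(n)$, the function $V$ is unbounded, so $V(M)$ is negligible compared with $V(u)$ and $V(\delta r_n)$. If $\delta r_n\le u$, then $V_A\ge V(\delta r_n)/2$. Otherwise $V_A\ge V(u)/2\ge cV(2u)$, and so $V(\delta r_n)\le V_A+V(2u)\le CV_A$. In both cases $V_A\ge c\delta V(r_n)$ for large $n$.

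If $r_n=m_n$, then $\sigma^2V(r_n)/n\ge c\psi$. If $r_n=n/\sigma<m_n$, we have the two bounds
$$
\frac{\sigma^2V(r_n)}{n}\ge c\psi\frac{r_n}{m_n},\qquad
\frac{\sigma^2V(r_n)}{n}=\frac{nV(r_n)}{r_n^2}\ge cn\Fb(r_n)\ge c\frac{m_n}{r_n},
$$
where the last step uses $m_n\le q(n)$. Their geometric mean is $c\sqrt\psi$. Thus
$$
\sigma^2V_A/n\ge c\delta\min\{\psi,\sqrt\psi\}.
$$
We insert this, \eqref{eq:G1} and \eqref{eq:G2} in $|\E e^{i\tau T}|\le\E e^{-\Gamma_1-\Gamma_2}$. The constants do not depend on $M$, and letting first $n\to\infty$ and then $M\to\infty$ proves the lemma.
\end{proof}

\begin{proof}[Proof of the remaining claims in Theorem~\ref{thm:sharp}(a)]
If $\psi$ does not tend to zero, apply Lemma~\ref{lem:cf} with $\tau=1$ and a small $\delta$. Along a subsequence, $\limsup|\E e^{iT}|<e^{-1/2}=\lim\E e^{iT^*}$. Hence $\rho_n$ does not tend to zero.

If $\psi\to\infty$, letting $\delta\to0$ in the lemma shows that $\E e^{i\tau T}\to0$ for all $\tau\ne0$. Esseen's inequality \cite[Chapter III]{Pe75} states that
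$$
\Prob{|T|\le a}\le Ca\int_{-1/a}^{1/a}|\E e^{i\tau T}|\,d\tau,\qquad a>0.
$$
The right-hand side tends to zero for every $a$, while $T^*$ is tight. So $\rho_n\to1$.
\end{proof}

\subsection{Models II and III}\label{sec:nr}
In these models the normalisation by $L_n$ makes the conditional mean degree equal, or nearly equal, to the weight. This removes the common fluctuation found in Section~\ref{sec:low}, and a direct calculation is possible.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Consider model \textbf{II} and condition on the weights. Let $B=\{x:W_x>u\}$ and $s_n=\sum_{x\in B}W_x/L_n$. Since $\E W<\infty$, we have $s_n\to0$ in probability, and we may assume $s_n<1$. Define the symmetric matrix $R$ on $B$ by $R_{xy}=\sqrt{W_xW_y}/L_n$ for $x\ne y$ and $R_{xx}=0$. For $z\in\mathbb C^B$ and $j\in\N_0^B$ put
$$
e_z(j)=\prod_{x\in B}\big(1+z_x/\sqrt{W_x}\big)^{j_x}e^{-z_x\sqrt{W_x}}=\sum_{\alpha\in\N_0^B}\frac{z^\alpha}{\sqrt{\alpha!}}\,\mathcal C_\alpha(j).
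$$
The $\mathcal C_\alpha$ are the Charlier polynomials, which are orthonormal for $\pi=\bigotimes_{x\in B}\pi_{W_x}$. Multiplying the generating functions of the independent edge counts gives
$$
\E\,e_z\big((D_x)_{x\in B}\big)=\exp\big(\tfrac12z^{\mathsf T}Rz\big)=:\sum_\alpha a_\alpha\frac{z^\alpha}{\sqrt{\alpha!}}.
$$
Let $G=(G_1+iG_2)/\sqrt2$, where $G_1,G_2$ are independent standard Gaussian vectors in $\R^B$. The variables $G^\alpha/\sqrt{\alpha!}$ are orthonormal, and $\operatorname{tr}R^2\le s_n^2$. Hence
$$
\sum_\alpha a_\alpha^2=\E\exp\big(\tfrac12G_1^{\mathsf T}RG_1-\tfrac12G_2^{\mathsf T}RG_2\big)=\det(1-R^2)^{-1/2}\le(1-s_n^2)^{-1/2}.
$$
So $f=\sum_\alpha a_\alpha\mathcal C_\alpha$ lies in $L^2(\pi)$. The measure $f\pi$ has the same generating function as $(D_x)_{x\in B}$ and is therefore its law. As $a_0=1$, we get $\int(f-1)^2\,d\pi\le(1-s_n^2)^{-1/2}-1$. This tends to zero in probability, which proves the claim for model \textbf{II}.

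For model \textbf{III} we couple the two graphs pair by pair, as in \cite{BS22}. A Poisson variable with mean $r$ and a Bernoulli variable with mean $\min\{1,r\}$ can be coupled to differ with probability at most $r^2$. Given the weights, the two graphs then agree on all pairs meeting $B$, except with probability at most
$$
L_n^{-2}\sum_{x\in B}W_x^2\sum_{y=1}^nW_y^2.
$$
For $\gamma>2$ this tends to zero in probability.
\end{proof}

\subsection{Order statistics of the degrees}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
For (a), put $u=q(n/k_n)/8$. By regular variation, $\psi_n(u)\asymp\psi_n(8u)$, so Theorem~\ref{thm:sharp} gives $\TV(\Xi_n(u),\Xi_n^*(u))\to0$. By Chernoff's bound, the expected number of observed vertices with weight at most $u$ and degree above $2\xi u$ is at most $ne^{-cu}\to0$. This holds in all three models and in the sample.

In the sample, the number of weights above $4u$ is binomial with mean $(2^\gamma+o(1))k_n$, and with high probability all the corresponding degrees exceed $2\xi u$. So with high probability $\Xi_n^*(u)$, and hence also $\Xi_n(u)$, has at least $k_n$ points with second coordinate above $2\xi u$. On these events, the $k_n$ largest degrees are the $k_n$ largest second coordinates of the respective point process. This proves (a).

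For (b), sufficiency follows from (a) and \eqref{eq:psi}. Since $d_n(k)$ is non-decreasing in $k$, for the other claims we may assume $k_n\le n^{\theta'}$ for some $\theta'\in(\theta(\gamma),1)$. Put $u=4q(n/k_n)$, which is at least a positive power of $n$. By Bernstein's inequality for the Poisson distribution, with high probability all observed vertices satisfy
$$
|D_x-\xi W_x|\le\max\{W_x,u\}^{3/5}.
$$
On this event, every vertex with weight above $u$ has degree above $3\xi u/4$, and every vertex with degree above $3\xi u/4$ has weight above $u/2$. The number of vertices with weight above $u/2$ has mean $(2^{-\gamma}+o(1))k_n$, and it is smaller than $k_n$ with high probability.

The gaps between cubes near $w$ are of order $w^{2/3}$. So the weight of each vertex with degree above $3\xi u/4$ is the cube nearest to $D_x/\xi$. It follows that $\Xi_n(u)$ is with high probability a fixed function of the $k_n$ largest degrees. The same function recovers $\Xi_n^*(u)$ from the sample. Hence
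$$
d_n(k_n)\ge\TV(\Xi_n(u),\Xi_n^*(u))-o(1),
$$
and (b) follows from Theorem~\ref{thm:sharp}(a) and \eqref{eq:psi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:csn}]
Put $b=\beta/(\gamma+2\beta)$ and $l=\lfloor n^{2b}\rfloor$. Choose $\theta'\in(1-\gamma b,1)$, with $\theta'<\theta(\gamma)$ for model \textbf{I}, and let $k_n=\lceil n^{\theta'}\rceil$. Then $d_n(k_n)\to0$ by Theorem~\ref{thm:top}. Also $l=o(k_n)$, since $2b\le1-\gamma b$.

Consider any integer data and any admissible $k\ge k_n$. The values $D_{(i)}$ with $k/2<i\le k$ lie in $\{1,\dots,D_{(\lceil k_n/2\rceil)}\}$. So some value occurs at least $k/(2D_{(\lceil k_n/2\rceil)})$ times among the $k$ largest. Comparing the resulting jump with the continuous function $y^{-1/H_k}$ gives
$$
\KS_k\ge\frac{1}{4D_{(\lceil k_n/2\rceil)}}.
$$
Let $\mathcal A_n$ be the event that $l$ is admissible and that $\KS_l$ is strictly smaller than this bound. On $\mathcal A_n$ we have $\hat k<k_n$. Both $\mathcal A_n$ and the output on $\mathcal A_n$ are thus determined by the $k_n$ largest values. It suffices to show that $\mathcal A_n$ holds with high probability for the sample.

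Let $G_j$ be a Gamma variable with shape $j$ and unit scale. Then
$$
\Prob{D>j}=\E\Fb(G_{j+1}/\xi)=c_0\xi^\gamma j^{-\gamma}(1+O(j^{-\beta})).
$$
We may therefore write $D_i^*=f(Y_i)$, where the $Y_i$ are i.i.d.\ with $\Prob{Y_i>y}=1/y$ for $y\ge1$, and $f$ is non-decreasing with $f(y)=cy^{1/\gamma}(1+O(y^{-\beta/\gamma}))$. In probability, $Y_{(l+1)}\sim n/l$, and $(n/l)^{-\beta/\gamma}\sim n^{-b}$. Hence, uniformly in $i\le l$,
$$
\log\frac{D^*_{(i)}}{D^*_{(l+1)}}=\frac1\gamma\log\frac{Y_{(i)}}{Y_{(l+1)}}+O_{\mathbf P}(n^{-b}).
$$
The logarithms on the right are the order statistics of $l$ independent standard exponential variables. Their mean and their empirical distribution function have errors $O_{\mathbf P}(l^{-1/2})$. So, for the sample, $H_l=1/\gamma+O_{\mathbf P}(n^{-b})$ and $\KS_l=O_{\mathbf P}(n^{-b})$. On the other hand,
$$
D^*_{(\lceil k_n/2\rceil)}=O_{\mathbf P}(n^{(1-\theta')/\gamma})=o_{\mathbf P}(n^b).
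$$
Thus $\mathcal A_n$ holds with high probability.
\end{proof}

\end{document}
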